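\documentclass[10pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\oH}{\overline{H}}

\begin{document}
\title{Two-sphere bundles and fibre homotopy equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an oriented real vector bundle of rank three. We show that the fibre homotopy type of its sphere bundle determines $E$ when the base has dimension at most $6$, and that this fails in dimension $7$. It also fails for the twistor fibration $\CP^5\to\HP^2$. Over any base, the fibre homotopy type determines the classifying map of $E$ stably, and also after inverting $2$. In particular $BSO(3)$ is a stable retract of $BSG(3)$, but not a retract.
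\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
All spaces have the homotopy type of CW complexes. When no coefficients are displayed, homology and cohomology have coefficients in $\F_2$. Let $SG(n)$ be the monoid of self-maps of $S^{n-1}$ of degree one. The action of $SO(n)$ on this sphere gives a map
$$i:BSO(n)\longrightarrow BSG(n).$$
It sends an oriented vector bundle $E$ to its unit sphere bundle $S(E)$, regarded as a spherical fibration~\cite{Stasheff}.

\begin{defin}
Two oriented vector bundles $E$ and $E'$ of rank $n$ over $X$ are {\it fibre homotopy equivalent} if there is a map $S(E)\to S(E')$ over $X$ which has degree one on each fibre. Equivalently~\cite{Dold,Stasheff}, their classifying maps become homotopic in $BSG(n)$.
\end{defin}

Are fibre homotopy equivalent bundles isomorphic? For $n\leq 2$ they are, because $SO(n)\simeq SG(n)$. For $n\geq 4$ there are counterexamples over $S^4$, because $\pi_3SO(n)$ has larger rank than $\pi_3SG(n)$; see James and Whitehead~\cite{JW} for sphere bundles over spheres. This leaves $n=3$, where no counterexample can have a sphere, or any suspension, as its base:

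\begin{theor}[Hansen~\cite{Hansen}]
The space $SG(3)$ is homotopy equivalent to the product of its subgroup $SO(3)$ and the universal cover of $\Omega^2S^3$.
\end{theor}

Dold and Whitney~\cite{DW} classified the bundles of rank three over $4$-complexes. We know of no answer to the question in the literature for a general base. By Smale's theorem~\cite{Smale}, the question is whether an oriented smooth $S^2$-bundle is determined by its fibre homotopy type. For closed oriented surfaces of positive genus the corresponding answer is yes, by Earle and Eells~\cite{EE}.

The purpose of this paper is to settle the case $n=3$. From now on, a {\it bundle} is an oriented real vector bundle of rank three, unless its rank is specified. Since $-\mathrm{id}$ reverses the orientation of such a bundle, it does not matter whether isomorphisms are required to preserve orientations.

In section~\ref{universal}, we describe the universal pair of fibre homotopy equivalent bundles. We deduce (Proposition~\ref{criterion}) that $E$ and $E'$ are fibre homotopy equivalent exactly when they become isomorphic over $S(E)$.

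In section~\ref{twistor}, we answer the question in the negative (Theorem~\ref{thm:twistor}). The twistor fibration $\CP^5\to\HP^2$ is fibre homotopy equivalent to a smooth $S^2$-bundle which is not isomorphic to it. So $i$ has no retraction.

In section~\ref{rotation}, we use the conjugation action of $SO(2)$ on $\Omega^2S^3$ to compute some Steenrod operations in the universal base. In section~\ref{dimension}, this gives the exact dimension in which the answer changes:
\begin{itemize}
\item over a complex of dimension at most $6$, fibre homotopy equivalent bundles are isomorphic (Theorem~\ref{thm:six}),
\item over a certain simply connected finite complex of dimension $7$, they need not be (Theorem~\ref{thm:seven}).
\end{itemize}

The last two sections hold over any base. In section~\ref{stable}, we show (Theorem~\ref{thm:stable}) that $i$ has a retraction in the stable homotopy category. So fibre homotopy equivalent bundles have the same characteristic classes in every cohomology theory. In section~\ref{odd}, we show (Theorem~\ref{thm:odd}) that their classifying maps are homotopic after inverting $2$.

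Two ingredients have close precedents. The second bundle in section~\ref{twistor} comes from the nontrivial self-equivalence of $\HP^2$, for which see P.~Kahn~\cite{Kahn}. The equality $\chi(\RP^2)=1$ is used in section~\ref{stable} as in the transfer argument of Becker and Gottlieb~\cite{BG1}, which splits $BSO(3)$ stably off $BO(2)$; see also~\cite{MP}. What is needed here is a version of that transfer for fibrations with no linear structure.

\section{The universal fibre homotopy equivalence}
\label{universal}
We regard $S^3$ as the group of unit quaternions and $S^2$ as the sphere of unit imaginary quaternions. Let $Y=SO(3)\backslash SG(3)$. The map
$$\rho:\map(S^2,S^3)\longrightarrow SG(3),\qquad \rho(s)(v)=s(v)\,v\,s(v)^{-1},$$
is equivariant for the left actions of $S^3$ and $SO(3)$. It therefore induces a map $\bar\rho:\Omega^2S^3\to Y$. We need Hansen's theorem in the following form.

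\begin{lem}\label{lem:Y}
The space $Y$ is simply connected, and every section of $\bar\rho$ is equivalent to the universal covering of $\Omega^2S^3$.
\end{lem}
\begin{proof}
For $\varphi\in SG(3)$, the pairs $(v,q)\in S^2\times S^3$ with $qv=\varphi(v)q$ form a principal circle bundle over $S^2$, the action being $q\mapsto q\exp(\theta v)$. This bundle is trivial for $\varphi=\mathrm{id}$, hence for every $\varphi$. Its sections are the points of $\rho^{-1}(\varphi)$. So $\rho$ is a principal fibration with group $\map(S^2,S^1)\simeq S^1$, and the fibre of $\bar\rho$ is equivalent to $S^1/\{\pm1\}$.

The fundamental group of this fibre is generated by the family $v\mapsto\exp(\theta v)$, $0\leq\theta\leq\pi$, which sweeps out $S^3$ once. So it maps isomorphically to $\pi_1\Omega^2S^3$. Hence $\pi_1Y=0$, and $\bar\rho$ is an isomorphism on $\pi_k$ for $k\geq 2$.
\end{proof}

Let $Z$ be the homotopy pullback of $i:BSO(3)\to BSG(3)$ with itself. It carries two bundles $E$, $E'$ and a fibre homotopy equivalence $\varphi:S(E)\to S(E')$. Every such triple is pulled back from $Z$. The map $Z\to BSO(3)$ classifying $E$ is a fibration with fibre $Y$. It has a section, whose image we call $B$, over which $E'=E$ and $\varphi$ is the identity. In particular $Z$ is simply connected and of finite type. Put
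$$p:Z_1=S(E)\longrightarrow Z,\qquad B_1=p^{-1}(B)=BSO(2).$$
Then $Z_1\to BSO(2)$ is also a fibration with fibre $Y$, and $B_1$ is a section of it.

Stiefel--Whitney classes are fibre homotopy invariants, so we write $w_2$ and $w_3$ for those of both $E$ and $E'$. Since $w_2(E)=w_2(E')$, the pair $(E,E')$ lifts along the double covering
$$SO(4)=(S^3\times S^3)/\{\pm1\}\longrightarrow SO(3)\times SO(3).$$
Let $V$ be the resulting oriented bundle of rank four over $Z$; the pair $(a,b)$ acts on its fibre $\mathbb{H}$ by $q\mapsto bqa^{-1}$. We have $w_2(V)=w_2$. The bundle $V$ is a right module over the bundle of quaternion algebras $\R\oplus E$, and a left module over $\R\oplus E'$. A unit vector $q$ of $V$ defines an isomorphism $v\mapsto qvq^{-1}$ from $E$ to $E'$. This identifies $S(V)/\{\pm1\}$ with the bundle of orientation preserving isometries from $E$ to $E'$. Over $B$ we have $V=\R\oplus E$, with the section $1$.

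\begin{lem}\label{lem:s}
The sphere bundle $p^*S(V)$ has a section $s$, equal to $1$ over $B_1$, such that $s(v)\,v\,s(v)^{-1}=\varphi(v)$ for all $v\in Z_1$.
\end{lem}
\begin{proof}
The unit vectors $q$ with $qv=\varphi(v)q$ form a principal circle bundle over $Z_1$. The obstruction to extending its section $1$ lies in $H^2(Z_1,B_1;\Z)=H^2(Y;\Z)$. This group is zero, since $Y$ is simply connected and $\pi_2Y=\pi_4S^3$ is finite.
\end{proof}

\begin{proposition}\label{criterion}
Two bundles $E$ and $E'$ over a space $X$ are fibre homotopy equivalent if and only if their pullbacks to $S(E)$ are isomorphic.
\end{proposition}
\begin{proof}
The condition is necessary by Lemma~\ref{lem:s}. Conversely, let $g$ be an orientation preserving isometry between the pullbacks. Then $v\mapsto g(v)v$ is a map $S(E)\to S(E')$ over $X$. On a fibre, $g$ is a map $S^2\to SO(3)$, which is null-homotopic. So $v\mapsto g(v)v$ has degree one there.
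\end{proof}

\section{The twistor fibration of $\HP^2$}
\label{twistor}
We use the following facts from Toda's book~\cite{Toda}. The groups $\pi_kS^3=\pi_{k+1}\HP^\infty$ are $\Z/12$, $\Z/2$, $\Z/2$ and $\Z/3$ for $k=6,7,8,9$. The $2$-primary part of $\pi_6S^3$ is generated by $\nu'$, and $\pi_7S^3$ is generated by $\omega=\nu'\circ\eta_6$. By~\cite[(5.8), (5.9)]{Toda},
\begin{equation}\label{toda}
\eta_4\circ\nu_5=\Sigma\nu'\circ\eta_7=[\iota_4,\eta_4]\quad\text{in }\pi_8S^4,
\end{equation}
and this element has order two.

Let $f:\HP^2\to\HP^\infty=BS^3$ be the inclusion. Let $f'$ be obtained by altering $f$ on the top cell by $\omega\in\pi_8\HP^\infty$. Composing with $BS^3\to BSO(3)$ gives two bundles $E$ and $E'$ over $\HP^2$. The sphere bundle of $E$ is the twistor fibration
$$p:\CP^5=S^{11}/S^1\longrightarrow S^{11}/S^3=\HP^2.$$

\begin{theor}\label{thm:twistor}
The bundles $E$ and $E'$ over $\HP^2$ are fibre homotopy equivalent, but not isomorphic.
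\end{theor}
\begin{proof}
Since $H^1(\HP^2)=0$, an isomorphism $E\cong E'$ would give a homotopy $f\simeq f'$. By Barcus and Barratt~\cite{BB}, the elements of $\pi_8\HP^\infty$ which do not change the homotopy class of $f$ form the image of the homomorphism
$$\pi_5\HP^\infty\longrightarrow\pi_8\HP^\infty,\qquad
\alpha\longmapsto\alpha\circ\Sigma h\pm[\iota_4,\alpha].$$
Here $h:S^7\to S^4$ is the attaching map of the top cell, which has Hopf invariant one. The source is generated by $\eta_4$, so this homomorphism is zero by~(\ref{toda}). Thus $E$ and $E'$ are not isomorphic.

By Proposition~\ref{criterion}, it remains to show that $fp\simeq f'p$. These two maps agree on $\CP^3=p^{-1}(S^4)$. The $8$-cell of $\CP^5$ maps with degree $\pm1$ to that of $\HP^2$, so the obstruction to extending the constant homotopy over it is $\omega$.

Alter the constant homotopy on the $6$-cell by $\nu'\in\pi_7\HP^\infty$. If $x$ generates $H^2(\CP^5)$, then $\Sq^2x^3=x^4$, so the $8$-cell is attached to the $6$-cell by $\eta$. The obstruction therefore changes by $\nu'\circ\eta=\omega$. No Whitehead product contributes, because $\pi_2\HP^\infty=0$. We obtain a homotopy over $\CP^4$.

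The last obstruction lies in $\pi_{10}\HP^\infty=\Z/3$, so it can be computed after localizing at $3$. There $f$ and $f'$ are homotopic relative to $S^4$, which gives a homotopy $fp\simeq f'p$ on all of $\CP^5$. Over $\CP^4$, our homotopy differs from this one by $\nu'$ on the $6$-cell and by an element of $\pi_9\HP^\infty$ on the $8$-cell. Both vanish at $3$. So the last obstruction is zero.
\end{proof}

\begin{cor}
The map $i:BSO(3)\to BSG(3)$ has no left homotopy inverse.
\end{cor}

\section{Action of $SO(2)$ on $\Omega^2S^3$ and cohomology of $Z$}
\label{rotation}
We return to the notation of section~\ref{universal}. Recall from~\cite{CLM} that $H_*\Omega^2S^3$ is polynomial on primitive classes $x_1,x_3,x_7,\dots$, where the index is the degree. By Lemma~\ref{lem:Y},
\begin{equation}\label{homologyY}
H_*Y=\F_2[x_1^2,x_3,x_7,\dots],\qquad \Sq^1_*x_3=x_1^2,\qquad \Sq^1_*x_7=x_3^2 .
\end{equation}
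The homotopy groups of $Y$ are finite.

Write $\oH^k(Z)=H^k(Z,B)$ and $\oH^k(Z_1)=H^k(Z_1,B_1)$, and similarly for integral coefficients. By the Serre spectral sequence, these groups vanish for $k\leq1$ and restrict isomorphically to $H^k(Y)$ for $k=2,3$. Let $y$ generate $\oH^2(Z)$. Then $y'=\Sq^1y$ generates $\oH^3(Z)$. We use the same names for the pullbacks of these classes to $Z_1$. The group $\oH^3(Z_1;\Z)=H^3(Y;\Z)$ has order two. It is generated by the integral Bockstein $\beta y$, which reduces to $y'$.

Let $Q=\Omega^\infty\Sigma^\infty$. For a pair $(A,A')$ over $Z$, let $\pi^{V+k}(A,A')$ be the twisted stable cohomotopy group. It consists of the homotopy classes of sections over $A$, trivial over $A'$, of the bundle with fibres $Q(\Sigma^kS^V)$. It is computed by an Atiyah--Hirzebruch spectral sequence
\begin{equation}\label{ahss}
E_2^{k,t}=H^k(A,A';\pi_t^s)\ \Longrightarrow\ \pi^{V+k-t-4}(A,A').
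\end{equation}
On the rows $t=0$ and $t=1$, the differential $d_2$ is the operation
$$d=\Sq^2+w_2,$$
preceded by reduction modulo $2$ when $t=0$.

\begin{proposition}\label{prop:JH}
We have $y^2=0$ in $\oH^4(Z_1)$. Moreover $\beta y$ is a permanent cycle in the spectral sequence~(\ref{ahss}) of $(Z_1,B_1)$.
\end{proposition}
\begin{proof}
Let $T=SO(2)$ and let $\lambda$ be its standard representation. A point of $Z_1$ is a unit vector $v_0$ in a fibre of $E$, and the plane $v_0^\perp$ is the fibre of the bundle associated with $\lambda$. Left multiplication by $s(v_0)$ gives $p^*V\cong\R\oplus p^*E\cong\R^2\oplus\lambda$.

Stereographic projection identifies $S(E)$, based at $v_0$, with $S^\lambda$. It also identifies $S(\R\oplus E)$, based at $1$, with $S^1\wedge S^\lambda$. So the formula $v\mapsto s(v_0)^{-1}s(v)$ defines a map
$$\kappa:Z_1\longrightarrow ET\times_T\Omega^\lambda(S^1\wedge S^\lambda)$$
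over $BT$, where $T$ acts on the loop space by conjugation. It sends $B_1$ to the constant loops. On the fibre $Y$ it is a section of $\bar\rho$, hence the universal covering.

Let $C$ be the space of finite configurations in $\lambda$ with labels in $S^1$. The scanning map $C\to\Omega^\lambda(S^1\wedge S^\lambda)$ is $T$-equivariant and is a weak equivalence~\cite{Segal}. The configurations of at most two points, modulo those of at most one point, form a space
$$D\simeq S^1\wedge\big(S(\lambda)_+\wedge_{\Sigma_2}S^\sigma\big)\simeq\Sigma\RP^2 .$$
Here $\sigma$ is the sign representation, and $T$ acts only on $S(\lambda)$.

The James--Hopf map~\cite{CMT} sends a configuration to the collection of its two-point subsets. The elementary symmetric functions embed the space of such subsets equivariantly in a representation of $T$. So the James--Hopf map is a $T$-equivariant stable map $j:C\to D$. On configurations of at most two points it is the quotient map. Hence it sends $x_1^2$ and $x_3$ to the generators of $H_2D$ and $H_3D$.

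It follows that $y$ is the pullback, by $j$ and $\kappa$, of the two-dimensional class of $ET_+\wedge_TD$. This space is a suspension, so $\Sq^2$ vanishes on that class. Therefore $y^2=\Sq^2y=0$.

Finally, $[z,t]\mapsto tz$ is a $T$-equivariant map $S(\lambda)_+\wedge_{\Sigma_2}S^\sigma\to S^\lambda$ of degree one modulo $2$. Composing its suspension with $j$ and $\kappa$ gives an element of $\pi^{V-1}(Z_1,B_1)$. The Hurewicz image of this element in $\oH^3(Z_1;\Z)$ is nonzero on $x_3$, so it is $\beta y$.
\end{proof}

\begin{lem}\label{lem:cohomology}
\noindent a) The map $p^*$ is injective on $\oH^4(Z;\Z)$, and is an isomorphism from $\oH^4(Z)$ to $\oH^4(Z_1)$.

\noindent b) Its kernels on $\oH^5(Z)$ and $\oH^6(Z)$ are spanned by $w_3y$ and $w_3y'$.

\noindent c) We have $dy'=w_3y$ and $d(w_2y)=w_3y'$.
\end{lem}
\begin{proof}
Consider the Gysin sequence
$$\oH^{k-3}(Z)\xrightarrow{\ w_3\ }\oH^k(Z)\xrightarrow{\ p^*\ }\oH^k(Z_1)\xrightarrow{\ p_*\ }\oH^{k-2}(Z)$$
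and its integral version. They give b) and the injectivity in a).

By~(\ref{homologyY}), $yy'$ restricts to the generator of $H^5(Y)$. So the Serre spectral sequence shows that $\oH^5(Z_1)$ is spanned by $yy'$ and $w_2y'$. These classes come from $Z$, so $p_*$ vanishes on $\oH^5(Z_1)$. In particular $w_3y'\neq0$.

Since $E$ is oriented, $p_*$ commutes with $\Sq^1$. For $z\in\oH^4(Z_1)$ we get $\Sq^1p_*z=0$. But $\Sq^1$ is injective on $\oH^2(Z)$, so $p_*z=0$. This completes a).

By a) and Proposition~\ref{prop:JH}, $y^2=0$ in $Z$. The Cartan formula gives
$$d(w_2y)=w_2^2y+w_3y'+w_2y^2+w_2^2y=w_3y'.$$
Proposition~\ref{prop:JH} also gives $p^*dy'=0$, so $dy'$ is $0$ or $w_3y$. Now $(y')^2=\Sq^2(y^2)=0$, and therefore
$$\Sq^1dy'=(y')^2+w_3y'=w_3y'\neq0 .$$
Hence $dy'=w_3y$.
\end{proof}

\section{Bases of dimension six and seven}
\label{dimension}

\begin{theor}\label{thm:six}
Fibre homotopy equivalent bundles over a CW complex of dimension at most $6$ are isomorphic.
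\end{theor}
\begin{proof}
It is enough to find a section of $S(V)$ over the $6$-skeleton of $Z$. The zero section of $S^V$, together with the section $1$ of $S(V)$ over $B$, defines the cohomotopy Euler class $e\in\pi^V(Z,B)$. By Lemma~\ref{lem:s}, $p^*e=0$. We claim that $e$ has filtration at least $7$ in~(\ref{ahss}).

The class of $e$ in $E_2^{4,0}=\oH^4(Z;\Z)$ is killed by $p^*$. So it is zero by Lemma~\ref{lem:cohomology}~a).

Next let $o_5\in E_2^{5,1}=\oH^5(Z)$ represent $e$. Then $p^*o_5$ is hit by a differential starting from $\oH^3(Z_1;\Z)$. All such differentials vanish by Proposition~\ref{prop:JH}. So $p^*o_5=0$, and $o_5$ is a multiple of $w_3y=d_2(\beta y)$. Thus $e$ has filtration at least $6$.

Let $o_6\in E_2^{6,2}=\oH^6(Z)$ represent $e$. For the same reason, $p^*o_6$ can only be hit from $E_2^{4,1}=\oH^4(Z_1)$. By Lemma~\ref{lem:cohomology}~a), $p^*o_6=p^*dz$ for some $z\in\oH^4(Z)$. Then $o_6-dz$ is a multiple of $w_3y'=d(w_2y)$. So $o_6$ is a boundary, which proves the claim.

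A null-homotopy of $e$ over the $6$-skeleton is a section there of the bundle of paths in $QS^V$ from $0$ to $\infty$. The bundle $S(V)$ maps to this bundle by taking rays. On fibres this map is the stabilization $S^3\to QS^3$, which is an isomorphism on $\pi_k$ for $k\leq5$. So the fibrewise fifth Postnikov section of $S(V)$ has a section over the $6$-skeleton. Over a $6$-dimensional complex, such a section lifts to $S(V)$.
\end{proof}

This proof used the stable class of Proposition~\ref{prop:JH}. In dimension $7$, that class cannot be replaced by a map to $S^3$.

\begin{lem}\label{lem:nomap}
Every map from the $7$-skeleton $Y^{(7)}$ to $S^3$ is zero on $H^3(-;\Z)$.
\end{lem}
\begin{proof}
In positive degrees below $8$, $H_*QS^3$ has a basis $u$, $u^2$, $Q^4u$, of degrees $3$, $6$ and $7$~\cite{CLM}. Let $\xi\in H^6QS^3$ be dual to $u^2$, and put $\theta=\Sq^1\xi$. The class $\theta$ is primitive for degree reasons. So $g\mapsto g^*\theta$ is additive on $[Y^{(7)},QS^3]$.

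Let $h$ be the composite $Y\to\Omega^2S^3\to\Omega^2S^5\to QS^3$, where the middle map is the looping of the James--Hopf invariant $\Omega S^3\to\Omega S^5$. It is an H-map, and $h_*x_3=u$. By~(\ref{homologyY}),
$$\langle h^*\theta,x_7\rangle=\langle\xi,h_*(x_3^2)\rangle=1 .$$

Suppose that $g:Y^{(7)}\to S^3\subset QS^3$ is nonzero on $H^3(-;\Z)$. Since $H^3(Y;\Z)$ has order two, $g-h$ lifts to the $3$-connected cover of $QS^3$. The lift defines a class in $H^4(Y)$ which is killed by the $k$-invariant $\Sq^2$. But $H_4Y$ is spanned by $x_1^4=\Sq^2_*(x_3^2)$, so this class is zero. Hence $g-h$ lifts to the $4$-connected cover $L$ of $QS^3$.

We have $H_6(L;\Z)=\pi_3^s/\langle\eta^3\rangle=\Z/12$. This group has no summand of order two, so $\Sq^1$ vanishes on $H^6(L)$. Thus $(g-h)^*\theta=0$, and $g^*\theta=h^*\theta\neq0$. This is impossible, since $g$ factors through $S^3$.
\end{proof}

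Choose a CW structure on $Z$ with finite, simply connected $7$-skeleton $X$.

\begin{theor}\label{thm:seven}
The fibre homotopy equivalent bundles $E$ and $E'$ are not isomorphic over $X$.
\end{theor}
\begin{proof}
Suppose that they are. Since $X$ is simply connected, an isomorphism lifts to a section $r$ of $S(V)$ over $X$. Let $X_1=p^{-1}(X)$; its inclusion in $Z_1$ is $7$-connected. Then $t=s^{-1}r$ is a section of $S(\R\oplus E)$ over $X_1$. Consider its primary difference with the section $1$, which lies in
$$H^3(X_1;\Z)=H^3(Z_1;\Z)=H^3(Y;\Z).$$
The map $Y^{(7)}\to Z_1$ deforms into $X_1$, and $E$ is trivial over $Y$. So Lemma~\ref{lem:nomap} shows that the primary difference is zero.

We may therefore deform $t$ to be $1$ on the $3$-skeleton. It then has a secondary difference $z\in H^4(X_1;\pi_4S^3)=H^4(Z_1)$. By Lemma~\ref{lem:cohomology}~a), and because $H^4(B)\to H^4(B_1)$ is onto, $z$ is pulled back from $Z$.

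Now pull everything back along a map $S^2\to X$ representing the generator of $\pi_2Y$. The bundles $E$ and $V$ become trivial, and $X_1$ becomes $S^2\times S^2$. The class $z$ becomes zero, since it comes from the base $S^2$. So $t:S^2\times S^2\to S^3$ is null-homotopic.

On the other hand, $r:S^2\to S^3$ is null-homotopic, and $s$ is adjoint to the generator of $\pi_2\Omega^2S^3$ by Lemma~\ref{lem:Y}. So $t$ is homotopic to the composite of the collapse $S^2\times S^2\to S^4$ with $\eta:S^4\to S^3$. This composite is essential, because the top cell of $S^2\times S^2$ splits off stably. We have a contradiction.
\end{proof}

\section{Stable splitting of $BSO(3)\to BSG(3)$}
\label{stable}
We recall the transfer in the form that we need~\cite{BG2},~\cite[Chapter 15]{MS}. Let $K$ be a parametrized spectrum over a space $A$ whose fibres are finite spectra. Let $W$ be a space over $A$, and let $K\to K\wedge_AW_+$ be a map whose composite with the projection to $K$ is the identity. The trace of this map is a fibrewise stable map
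$$\tau:S_A\longrightarrow\Sigma^\infty_AW_+ ,$$
where $S_A$ is the sphere spectrum over $A$. It commutes with pullback, is natural in $W$, and is invariant under equivalences of $K$. Its composite with the projection to $S_A$ has degree $\chi(K_a)$ on the fibre over $a$.

\begin{theor}\label{thm:stable}
The map $\Sigma^\infty BSO(3)_+\to\Sigma^\infty BSG(3)_+$ has a left homotopy inverse.
\end{theor}
\begin{proof}
Let $M\to A=BSG(3)$ be the universal fibration with fibre $S^2$. Put
$$W=E\Sigma_2\times_{\Sigma_2}(M\times_AM),\qquad W_0=B\Sigma_2\times M\subset W,$$
where $M$ is embedded as the diagonal.

Let $K$ be the fibrewise suspension spectrum of the mapping cone of $W_0\to W$ over $A$. The group $\Sigma_2$ acts freely off the diagonal $\Delta$ of $S^2\times S^2$. So the fibre of this mapping cone is equivalent to the symmetric square $\CP^2$ of $S^2$ with $\Delta$ collapsed. This is a finite complex of reduced Euler characteristic $3-2=1$. The diagonal of $W$ gives a map $K\to K\wedge_AW_+$. We obtain a transfer $\tau$, which induces a stable map from $A_+$ to $W_+$.

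Next we define a plane bundle over $W$. Let $\Z^-$ be the local system given by the sign representation of $\Sigma_2$. The first nonzero integral cohomology group of $(S^2\times S^2,\Delta)$ is in degree $2$. It is generated by the difference $a_1-a_2$ of the generators of the two factors, on which $\Sigma_2$ acts by the sign. The Serre spectral sequence over $A\times B\Sigma_2$ gives $H^2(W,W_0;\Z^-)=\Z$. Plane bundles with a given orientation character are classified by their twisted Euler classes. So a generator of this group defines a plane bundle $\zeta$ over $W$. Let $c:W\to BSO(3)$ classify $\zeta\oplus\det\zeta$.

We show that $c\circ\tau\circ i$ is a stable equivalence. Pull back to $BSO(3)$, so that $M=S(E)$. The pairs $(v,w)$ with $\langle v,w\rangle\leq0$ define a subspace $N$ of $W$. It is fibrewise equivalent to the space of unordered antipodal pairs, which is the projective bundle $P(E)=BO(2)$. The pairs with $\langle v,w\rangle\geq0$ deform onto the diagonal. By excision, $K$ is the fibrewise suspension spectrum of $N/\partial N$, and its map to $K\wedge W_+$ factors through $K\wedge N_+$. So $\tau\circ i$ factors through a stable map
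$$\tau':BSO(3)_+\longrightarrow P(E)_+ .$$
The composite of $\tau'$ with the projection to $BSO(3)_+$ is induced by a fibrewise map of degree one. Hence it is an equivalence.

It remains to see that $c$ restricts to the projection on $P(E)$. Let $\ell\subset E$ be the tautological line bundle. The plane bundles $\zeta$ and $\ell^\perp$ have the same orientation character. Since $H^2(B\Sigma_2;\Z^-)=0$, the group $H^2(BO(2);\Z^-)$ injects into $H^2(BSO(2);\Z)$. The latter injects into the cohomology of a fibre $S^2$. On this fibre $a_1-a_2$ restricts to twice a generator, as does the Euler class of $\ell^\perp=TS^2$. So $\zeta\cong\ell^\perp$, and $\zeta\oplus\det\zeta\cong\ell^\perp\oplus\ell=E$.
\end{proof}

\begin{cor}
The classifying maps of fibre homotopy equivalent bundles are stably homotopic. In particular such bundles have the same characteristic classes in every generalized cohomology theory. Over a finite dimensional complex they are stably isomorphic.
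\end{cor}

\section{Two-sphere bundles away from the prime $2$}
\label{odd}
The section $s$ of Lemma~\ref{lem:s} gives two isomorphisms from $E$ to $E'$ for each line of $E$, one at each end. After inverting $2$, we can take their midpoint.

\begin{theor}\label{thm:odd}
The classifying maps of fibre homotopy equivalent bundles become homotopic in the localization $BSO(3)[\frac12]$.
\end{theor}
\begin{proof}
It is enough to treat the universal case. Consider the map over $Z$
$$\mu:S(V)\times_ZS(\R\oplus E)\longrightarrow S(V)\times_ZS(V),\qquad
\mu(m,g)=(mg,mg^{-1}).$$
It is $\Sigma_2$-equivariant, where $\Sigma_2$ inverts $g$ in the source and interchanges the factors of the target. On the fibres $S^3\times S^3$, it acts on $\pi_3$ with determinant $-2$. So it is an equivalence on fibres after inverting $2$.

Using the double covering $S(E)\to P(E)$, form the two associated bundles over $P(E)$. The formula $v\mapsto(s(v),s(-v))$ defines a section of the second one. Hence the first one has a section after fibrewise localization away from $2$. Let $S'\to Z$ be the fibrewise localization of $S(V)$. Projecting to the coordinate $m$, which is fixed by $\Sigma_2$, gives a section of $S'$ over $P(E)$.

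The space $\RP^2$ is acyclic over $\Z[\frac12]$, and $Z$ is simply connected. So the obstruction groups $H^{k+1}(Z,P(E);\pi_kS^3[\frac12])$ vanish, and $S'$ has a section over $Z$.

The classifying maps of $E$ and $E'$ are homotopic on $S(V)$. Since $S(V)\to S'$ is an isomorphism on homology with coefficients in $\Z[\frac12]$, they are homotopic on $S'$ as maps to $BSO(3)[\frac12]$. Composing with the section completes the proof.
\end{proof}

\begin{rem}
The element $\omega$ of Theorem~\ref{thm:twistor} has order two and is stably trivial, in agreement with Theorems~\ref{thm:stable} and~\ref{thm:odd}. We have not determined whether $i$ has a retraction after inverting $2$, nor whether there is a counterexample over a closed $7$-manifold.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} W.~D. Barcus and M.~G. Barratt, \emph{On the homotopy classification of the extensions of a fixed map}, Trans. Amer. Math. Soc. \textbf{88} (1958), 57--74.

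\bibitem{BG1} J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem{BG2} J.~C. Becker and D.~H. Gottlieb, \emph{Transfer maps for fibrations and duality}, Compositio Math. \textbf{33} (1976), 107--133.

\bibitem{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math., vol. 533, Springer, 1976.

\bibitem{CMT} F.~R. Cohen, J.~P. May and L.~R. Taylor, \emph{Splitting of certain spaces $CX$}, Math. Proc. Cambridge Philos. Soc. \textbf{84} (1978), 465--496.

\bibitem{Dold} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem{DW} A.~Dold and H.~Whitney, \emph{Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. (2) \textbf{69} (1959), 667--677.

\bibitem{EE} C.~J. Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geometry \textbf{3} (1969), 19--43.

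\bibitem{Hansen} V.~L. Hansen, \emph{The space of self maps on the $2$-sphere}, Groups of self-equivalences and related topics, Lecture Notes in Math., vol. 1425, Springer, 1990, pp.~40--47.

\bibitem{JW} I.~M. James and J.~H.~C. Whitehead, \emph{The homotopy theory of sphere bundles over spheres. I}, Proc. London Math. Soc. (3) \textbf{4} (1954), 196--218.

\bibitem{Kahn} P.~J. Kahn, \emph{Self-equivalences of $(n-1)$-connected $2n$-manifolds}, Math. Ann. \textbf{180} (1969), 26--47.

\bibitem{MS} J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr., vol. 132, Amer. Math. Soc., 2006.

\bibitem{MP} S.~A. Mitchell and S.~B. Priddy, \emph{Symmetric product spectra and splittings of classifying spaces}, Amer. J. Math. \textbf{106} (1984), 219--232.

\bibitem{Segal} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. \textbf{21} (1973), 213--221.

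\bibitem{Smale} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem{Stasheff} J.~Stasheff, \emph{A classification theorem for fibre spaces}, Topology \textbf{2} (1963), 239--246.

\bibitem{Toda} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies, vol.~49, Princeton Univ. Press, 1962.

\end{thebibliography}
\end{document}
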